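# Extensively Chaotic Attractors and Universal Dynamics in Large Systems of Mean Field-Coupled Landau-Stuart Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ identical Landau-Stuart oscillators coupled linearly through their mean field. Ku, Girvan and Ott argued, from simulations and a decoupling heuristic, that this system has attractors whose dimension and number of positive Lyapunov exponents grow linearly with $N$. We prove that such attractors exist for an open set of parameters and all large $N$. The count of exponents holds for every orbit in an open set of initial conditions, and the bounds on dimension and entropy hold for almost every such orbit. The result follows from a universality theorem: stable clumps of oscillators can generate a mean field under which a further oscillator follows any prescribed orientation-preserving embedding of a disc, to any accuracy. The extensive chaos persists when the oscillators are slightly nonidentical.

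**An isolated Landau-Stuart oscillator has only a limit cycle, yet large populations appear to sustain chaos in a number of directions proportional to their size. Simulations cannot show that this behavior lasts forever, because the same model has very long chaotic transients. Here we construct states in which it provably does. Most oscillators condense into clumps that act together as a signal generator, and the rest are driven by the signal onto a strange attractor.**

## I. Introduction

We consider the system

$$\dot W_j=W_j-(1+iC_2)|W_j|^2W_j+K(1+iC_1)(\bar W-W_j),\qquad \bar W=\frac1N\sum_{j=1}^N W_j. \tag{1}$$

Its clumped and chaotic states were found by Hakim and Rappel [1] and by Nakagawa and Kuramoto [2]. Ku, Girvan and Ott [3] treated each oscillator as externally driven by $\bar W$ and concluded that the chaotic attractor is *extensive*: its dimension and its number of positive Lyapunov exponents are proportional to $N$. At nearby parameters they found similar motion to be a long transient.

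Takeuchi *et al.* [4] proposed that globally coupled systems have a flat Lyapunov spectrum bordered by subextensive bands; see also [5]. Höhlein, Kemeth and Krischer [6] found extensive spectra for states of (1) in which a clump coexists with a chaotic cloud. Those states are the closest to ours. All these results are numerical or heuristic.

The rigorous results known to us concern other settings. These include coupled units that are already chaotic [7,8], four phase oscillators with a suitable coupling function [9], and chaotic invariant sets in spatially extended Ginzburg-Landau equations [10].

In this paper we prove that (1) has extensively chaotic attractors. The main difficulty is attraction. A horseshoe does not affect the eventual behavior of typical orbits, and a strange attractor with folds can be destroyed by arbitrarily weak feedback. We therefore make the driven oscillator have a Plykin attractor [11], which is uniformly hyperbolic. Kuznetsov [12] obtained such an attractor in oscillator equations designed for that purpose. Equation (1) has only three parameters, so we use the clump populations as additional ones.

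We take the driven-oscillator viewpoint and the separation of the two kinds of clump stability from [3]. Universality is meant in the spirit of Turaev [13]. Section III A uses the Lie bracket method for control on groups of diffeomorphisms [14]. Clumps with different frequencies are familiar from phase oscillators with inertia [15], and persistence of hyperbolicity under weak coupling is familiar from coupled maps [7].

## II. Background and Formulation

Put $\varepsilon=1/C_2$ and $\chi=1+iC_1$. Given $G>0$, write $K=G/(G+\varepsilon^2\mu)$ and $W_j=(K/G)^{1/2}e^{-iKC_1t}z_j$, and use $C_2Kt/G$ as the new time. Then

$$\dot z_j=\varepsilon^3\mu z_j-(i+\varepsilon)|z_j|^2z_j+\varepsilon\chi G\,\bar z. \tag{2}$$

A bar denotes the population mean, and a star denotes complex conjugation.

Suppose the oscillators form $n$ clumps with population fractions $g_l/G$, where $G=\sum g_l$. The clump positions obey the *clump system*

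$$\dot z_l=\varepsilon^3\mu z_l-(i+\varepsilon)|z_l|^2z_l+\varepsilon\chi\sum_{l'}g_{l'}z_{l'}. \tag{3}$$

A *test oscillator* feels their mean field without contributing to it:

$$\dot z=\varepsilon^3\mu z-(i+\varepsilon)|z|^2z+\varepsilon\chi\sum_{l}g_{l}z_{l}. \tag{4}$$

Clump $l$ is *internally stable* if $z=z_l(t)$ is an exponentially stable solution of (4).

**Theorem 1 (universality).** *Let $f$ be a smooth orientation-preserving embedding of a closed disc into the plane, and let $r\ge1$ and $\eta>0$. There are positive $K,C_1,C_2$ and clump fractions for which (3) has a compact trapping region $\mathcal T$ with the following properties.*

1. *All clumps are internally stable.*
2. *An angle $\tau$ on $\mathcal T$ increases strictly along orbits. The Lyapunov exponents of (3), per turn of $\tau$, are less than $\eta$.*
3. *In a smooth local coordinate $w$ depending on the clump state, the test oscillator moves between successive passages through $\tau=0$ by a map within $\eta$ of $f$ in the $C^r$ norm.*

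**Theorem 2 (extensive chaos).** *There are a nonempty open set of parameters $(K,C_1,C_2)$ and positive constants $\kappa,\lambda,n,N_0$ with the following property. For all $N\ge N_0$ and $1\le m\le\kappa N$, Eq. (1) has a compact attracting set with a forward-invariant open neighborhood $\mathcal U\subset\mathbb C^N$ such that:*

1. *Every orbit in $\mathcal U$ has exactly $m$ Lyapunov exponents above $\lambda$ and at most $n$ in $[-\lambda,\lambda]$. The rest are below $-\lambda$.*
2. *For Lebesgue almost every orbit in $\mathcal U$, the Hausdorff dimension $D_A$ of its limit set satisfies*
$$m\le D_A\le 2m+2n.$$
*Every limit of its time averages, sampled at unit intervals, has Kolmogorov-Sinai entropy at least $\lambda m$.*

Where a Lyapunov exponent does not exist as a limit, the bounds apply to its upper and lower limits. Taking $m=\lfloor\kappa N\rfloor$ gives extensivity.

The construction works as follows. For small $\varepsilon$, clump $l$ rotates with frequency close to $g_l$. Resonant groups of clumps emit weak combination tones, which drive a test oscillator near $z=0$. One tone, of size $\varepsilon^3$, brings that oscillator to a Hopf point without shear. The others, of size $\varepsilon^7$, supply the Fourier components of a chosen periodic force. Further clumps lock the phases of these tones.

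We choose, in order, the force, the frequencies, the locked phases, $C_1$, $\varepsilon$, and finally $\kappa$ and $N_0$.

## III. A Single Driven Oscillator

### A. Universality of the Forced Hopf Normal Form

**Lemma 1.** *Given $f,r,\eta$, there are $\gamma\in\mathbb R$, $\varpi>0$ and $u(t)=\sum_{|j|\le J}u_je^{-ij\varpi t}$, with $J\ge1$ and all $u_j\ne0$, such that the period map of*

$$\dot w=\gamma w-|w|^2w+u(t) \tag{5}$$

*is within $\eta$ of $f$ in $C^r$, after a translation of $w$.*

*Proof.* First consider

$$\dot v=c+sv-qv^*-(2\alpha|v|^2+\alpha^*v^2), \tag{6}$$

with unrestricted controls $c,q,\alpha\in\mathbb C$ and $s\in\mathbb R$. We claim that these vector fields generate all polynomial fields under Lie brackets.

The first three terms generate the affine fields. Write $v=x+iy$ and $E=x\partial_x+y\partial_y$. Under brackets with traceless linear fields, the homogeneous fields of degree $d\ge2$ split into two inequivalent irreducible parts: the divergence-free fields and the polynomial multiples of $E$. The field $2|v|^2+v^2=(3x^2+y^2,2xy)$ lies in neither part, so we obtain all quadratic fields. Next,

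$$[x^d\partial_y,x^2\partial_x]=-d\,x^{d+1}\partial_y,\qquad \operatorname{div}[x^d\partial_y,yE]=3x^d .$$

Hence both parts in degree $d+1$ follow from degrees $d$ and $2$. This proves the claim.

The embedding $f$ is isotopic to the inclusion, so it is the time-one map of a time-dependent field. Approximate that field by polynomial fields that are piecewise constant in time. The product formulas for flows of sums and brackets converge in $C^r$ on compact sets on which the limiting flow exists. Thus $f$ is approximated by a period map of (6), and the controls can be taken smooth and periodic.

Now shorten the period and enlarge the controls in proportion. The period map is unchanged, and the effect of adding $-|v|^2v$ to (6) becomes arbitrarily small.

To realize the resulting equation, put $w=v+\xi(t)$ and $u=\dot\xi-\gamma\xi+|\xi|^2\xi+c$ in (5). This gives

$$\dot v=c+(\gamma-2|\xi|^2)v-\xi^2v^*-(2\xi|v|^2+\xi^*v^2)-|v|^2v .$$

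Take $\xi=\alpha+Ae^{iLt}+Be^{-iLt}$, where

$$2AB=q-\alpha^2,\qquad A^2+|B|^2=\tfrac12(\gamma-s)-|\alpha|^2 .$$

For large $\gamma$ these equations have a smooth periodic solution with $A>0$. As $L\to\infty$ through multiples of the basic frequency, averaging yields (6) with the cubic term added, and the period maps converge in $C^r$. Finally, approximate $u$ uniformly by a trigonometric polynomial with nonzero coefficients. ∎

### B. A Hopf Point without Shear

The cubic coefficient in (5) is real, whereas that in (4) is almost imaginary. A constant force removes this discrepancy. Consider a smooth family

$$\zeta'=(\varepsilon\mu+i\Omega)\zeta-(i+\varepsilon)|\zeta|^2\zeta+U(\varepsilon)+O(\varepsilon^2),\qquad U(0)\ne0 . \tag{7}$$

**Lemma 2.** *For small $\varepsilon$ and $(\mu,\Omega)$ near a certain point $(\mu_0,\Omega_0)$, Eq. (7) has an equilibrium $\zeta_0$ with normal form*

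$$\hat w'=\sigma\hat w+c|\hat w|^2\hat w+O(|\hat w|^5),\qquad \operatorname{Im}\sigma<0 .$$

*Here $\hat w=\ell_1(\zeta-\zeta_0)+\ell_2(\zeta-\zeta_0)^*+\cdots$ with $\ell_1\neq0$. The quotients $\operatorname{Re}\sigma/\varepsilon$ and $\operatorname{Re}c/\varepsilon$ are smooth. At $\varepsilon=0$, the map $(\mu,\Omega)\mapsto(\operatorname{Re}\sigma/\varepsilon,\operatorname{Im}c)$ has a nondegenerate zero at $(\mu_0,\Omega_0)$, and there $\operatorname{Re}c/\varepsilon=-b_0<0$.*

*Proof.* At $\varepsilon=0$ the system is Hamiltonian. Take the equilibrium with $d=1-\Omega/|\zeta_0|^2>0$. Then $\Omega=(1-d)(|U(0)|/d)^{2/3}$, which has negative derivative in $d$. We may therefore use $d$ in place of $\Omega$.

After scaling and rotation, $\zeta_0=1$ and $i\zeta'=(|\zeta|^2-\Omega)\zeta-d$. The energy is $H=\frac12(|\zeta|^2-\Omega)^2-2d\operatorname{Re}\zeta$. With $h=H-H(1)$ and $x=|\zeta|^2-1$, we find $x'=2d\operatorname{Im}\zeta$ and

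$$x''=h(d+x)-\nu_0^2x-\tfrac32dx^2-\tfrac12x^3,\qquad \nu_0^2=d(d+2).$$

The equilibrium is a nondegenerate center. Hence the normal form exists, depends smoothly on the parameters, and has $\operatorname{Re}\sigma=\operatorname{Re}c=0$ at $\varepsilon=0$. Also $\ell_1\ne0$, since the linearization couples $\delta\zeta$ to $\delta\zeta^*$.

To leading order, the squared amplitude of $x$ is $a^2=4dh/\nu_0^2$. The anharmonic oscillator formulas [16] give the shift of the squared frequency and the time average of $x$, to first order in $h$:

$$\Delta(\nu^2)=-h+\frac{3d^2h}{\nu_0^2}+\frac38\Big(1-\frac{5d^2}{\nu_0^2}\Big)a^2=\frac{2d^2-4d-1}{(d+2)^2}\,h,$$

$$\langle x\rangle=\frac{dh-\frac34da^2}{\nu_0^2}=\frac{d-1}{(d+2)^2}\,h .$$

Thus $\operatorname{Im}c$ has a simple zero at $d=1+\sqrt{3/2}$, which defines $\Omega_0$.

The divergence of (7) is $\varepsilon(2\mu-4|\zeta|^2)+O(\varepsilon^2)$. Hence $\operatorname{Re}\sigma/\varepsilon\to\mu-2|\zeta_0|^2$. This defines $\mu_0$ and shows that the Jacobian is triangular and invertible.

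To first order in $\varepsilon$, the energy gained in one revolution is proportional to the integral of the divergence over the region enclosed by the unperturbed orbit. At $(\mu_0,\Omega_0)$ the divergence is $-4\varepsilon x$ in our units. Since $d>1$, the formula for $\langle x\rangle$ makes this integral a negative multiple of $\varepsilon h^2$ to leading order. Therefore $b_0>0$. ∎

## IV. Many-Clump States

### A. Choice of Frequencies

Let $e_l$ be the unit vector of clump $l$. For $k\in\mathbb Z^n$ write $|k|=\sum|k_l|$ and $[k]=\sum k_l$. Given frequencies $\omega\in\mathbb R^n$, call $k$ *resonant* if $k\cdot\omega=0$.

On disjoint sets of clumps we define the *tones*

$$T_c=3e_{a}-e_{b_1}-e_{b_2},\qquad T_j=7e_{a_j}-\sum_{i=1}^6e_{b_{ji}}\quad(|j|\le J).$$

Thus $|T_c|=5$, $|T_j|=13$ and $[T_c]=[T_j]=1$. A *lock* is a vector $3e_a-e_{b_1}-e_{b_2}-e_{b_3}$ with four distinct indices.

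**Lemma 3.** *Suppose the tone clumps have positive frequencies that make all tones resonant. After changing these frequencies arbitrarily little, we can add clumps with positive frequencies and choose linearly independent locks $k_v$ so that all tones and locks are resonant and the following hold. Here $\Lambda$ is the integer span of the $k_v$.*

**(R1)** *There are disjoint sets $V_j$ of 3600 locks and signs $s_v$ with*
$$T_{j-1}-2T_j+T_{j+1}=\sum_{v\in V_j}s_vk_v\qquad(|j|<J). \tag{8}$$
*These generate all linear relations among the tones and locks.*

**(R2)** *A resonant $k$ with $[k]=0$ and $|k|\le16$ lies in $\Lambda$. If also $0<|k|\le6$ and $k$ has at most four nonzero entries, then $k=\pm k_v$ for some $v$.*

**(R3)** *A resonant $k$ with $|k|\le14$ is either $\pm T_j$ or lies in $\Lambda+[k]T_c$. In both cases $|k|\ge5|[k]|$.*

*Proof.* For each $|j|<J$, let $V_j$ be the vertices of a periodic $60\times60$ square grid, with checkerboard signs $s_v$. Pair the vertices by disjoint horizontal edges, called heavy. Assign a new clump to every edge. Let $k_v$ have entry $3$ on the heavy edge at $v$ and entry $-1$ on the other three edges at $v$.

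Write the left side of (8) as $\sum_{i=1}^{26}(e_{p_i}-e_{q_i})$. For each $i$, cut the vertical edge in column $i$ between rows $2i-1$ and $2i$, and discard its clump. In its place use clump $q_i$ at the positive endpoint and clump $p_i$ at the negative endpoint. We call these endpoints terminals. Each row contains at most one.

In a combination $\sum x_vs_vk_v$, an uncut edge $vv'$ has entry $\pm(x_v-x_{v'})$, tripled if the edge is heavy. The cut grid is connected, so these entries all vanish only when $x$ is constant on each grid. This proves (R1) and the independence of the locks.

*Positivity.* The equations $k_v\cdot\omega=0$ can be solved for the edge frequencies. Indeed, their only compatibility condition is that the left side of (8) be resonant.

To make the solution positive, add a large multiple of a positive solution of the homogeneous equations. Such a solution is obtained by starting with the value $1$ on every edge and modifying the two squares adjoining each cut edge. In each square, subtract $1/2$ on the vertical edges. On each of its horizontal edges, subtract $1/6$ if the edge is heavy and add $1/2$ otherwise. The cut edges now carry zero, and all other values are positive.

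Finally, move $\omega$ to a nearby generic point of the solution space. Every resonant integer vector then has the form

$$k=\sum_vx_vs_vk_v+t_cT_c+\sum_jt_jT_j$$

with real coefficients.

*Short resonances.* Suppose $|k|\le16$. Then $x$ jumps across at most 16 uncut edges. Each grid therefore has a row with no jump and an uncut column with no jump. By (8) we may subtract a constant so that $x=0$ on both.

Every column remains connected, meets that row, and has no heavy edges. Hence all $x_v$ are integers. The entries of $k$ at the clumps $b_1$ and $b_{j1}$ then show that $t_c$ and $t_j$ are integers.

Let $\mathcal E$ be the contribution of the edge clumps to $|k|$, and let $\mathcal P$ be the sum of $|x_v|$ over terminals. Each row is a cycle containing a zero of $x$, so it contributes at least twice its maximum of $|x_v|$ to $\mathcal E$. Thus $\mathcal E\ge2\mathcal P$, and

$$|k|\ge13\sum|t_j|+5|t_c|+\mathcal E-\mathcal P\ge13\sum|t_j|+5|t_c|+\tfrac12\mathcal E .$$

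Since $[k]=t_c+\sum t_j$, the first part of (R2) follows. If $|k|\le14$ and some $t_j\ne0$, then $[k]=\pm1$. So $|k|$ is odd, which forces $|k|=13$ and $x=0$. This gives (R3).

For the second part of (R2), each row on which $x\not\equiv0$ gives at least two nonzero entries of $k$, and each such column gives at least one. So only one row can be involved. A nonzero vertex in that row gives two vertical entries, or one if it is the terminal. Two nonzero vertices would therefore give at least five entries in total. Hence $k$ is a multiple of one lock, and $|k|\le6$ makes the multiple $\pm1$. ∎

By (R2), the $\omega_l$ are distinct.

### B. Normal Form

Write $z_l=\sqrt{I_l}\,e^{-i\theta_l}$. Equation (3) becomes

$$\frac{\dot I_l}{2I_l}-i\dot\theta_l=\varepsilon^3\mu-(i+\varepsilon)I_l+\varepsilon\chi\sum_{l'}g_{l'}\sqrt{I_{l'}/I_l}\;e^{i(\theta_l-\theta_{l'})}.$$

For the test oscillator put $z=y+\xi$, with $\xi=i\varepsilon\chi\sum g_lz_l/I_l$. Then

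$$\dot y=\varepsilon^3\mu(y+\xi)-(i+\varepsilon)|y+\xi|^2(y+\xi)+O(\varepsilon^2),$$

where the last term does not depend on $y$.

We work with $I$ and $g$ near $\omega$ and with $y=O(\varepsilon)$. The unperturbed flow is $\dot\theta=I$. Every other term has one of two forms:

- a term $\varepsilon^pa(I)e^{-ik\cdot\theta}$ in $\dot I$ or $\dot\theta$, which has order $p$;
- a term $\varepsilon^pa(I)e^{-ik\cdot\theta}y^q(y^*)^{q'}$ in $\dot y$, which has order $p+q+q'-1$.

All orders are positive, and the terms obey three rules.

(a) $|k|\le2p$.

(b) $[k]=0$ for the first form, and $[k]+q-q'=1$ for the second.

(c) A term of the first form involves at most $p+1$ clumps, counting the one on which it acts.

We remove the nonresonant terms through order eight by the usual near-identity Lie transformations. Only finitely many harmonics occur, so the divisors $k\cdot I$ are bounded away from zero near $I=\omega$. The remainders are smooth, and their estimates also hold for derivatives in $(I,\theta,y/\varepsilon)$.

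Solving the homological equation preserves (a)–(c). So does taking brackets, because powers and harmonics add and fields involving disjoint sets of clumps commute. The transformation of the clump variables does not involve $y$. We keep the same names for the new variables.

Let $\mathsf L$ be the matrix with rows $k_v$, and put $\psi=\mathsf L\theta$. By (R2), the clump equations through order eight depend on $\theta$ only through $\psi$. This dependence starts at order three, with the harmonics $\pm k_v$. Thus

$$\begin{aligned}\dot I_l&=2\varepsilon I_l(g_l-I_l)+\varepsilon^2a_l(I)+\varepsilon^3\Phi_l(I,\psi)+O(\varepsilon^9),\\ \dot\theta_l&=I_l+\varepsilon b_l(I)+\varepsilon^3\Theta_l(I,\psi)+O(\varepsilon^9).\end{aligned} \tag{9}$$

The functions shown also depend smoothly on $g,\mu,\varepsilon$.

In $\dot y$ we keep the terms with $p+q+q'\le7$. By (R3), their harmonics lie in $\Lambda+\mathbb ZT_c$, except for terms $\varepsilon^7U_je^{-iT_j\cdot\theta}$. Put

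$$y=\varepsilon\zeta e^{-iT_c\cdot\theta},\qquad \varphi_j=(T_j-T_c)\cdot\theta,$$

and let a prime denote $\varepsilon^{-2}d/dt$. By (b),

$$\zeta'=i(T_c\cdot\theta')\zeta+F(\zeta;I,\psi)+\varepsilon^4\sum_jU_je^{-i\varphi_j}+O(\varepsilon^5). \tag{10}$$

We need $F$ up to $O(\varepsilon^2)$, that is, the terms with $p+q+q'\le4$. By (a) and (R3), $[k]\ne0$ requires $p\ge3$, and $|[k]|\ge2$ requires $p\ge5$. Hence only the monomials $1$, $y$ and $|y|^2y$ occur.

Dependence on $y$ first appears at order two, in $-i|y+\xi|^2(y+\xi)$. The average of this term is $-i|y|^2y-2i\langle|\xi|^2\rangle y$. Brackets with terms of order one produce no cubic term. Consequently

$$F=U_c+\varepsilon\tilde U+(\varepsilon\mu-iS+\varepsilon\tilde S)\zeta-(i+\varepsilon)|\zeta|^2\zeta+O(\varepsilon^2). \tag{11}$$

Here $S=2|\chi|^2\sum g_l^2/I_l$ is real, and $U_c,\tilde U,\tilde S$ do not depend on $\zeta$ or $\mu$.

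### C. The Resonant Coefficients

We now compute the leading coefficients at $I=g=\omega$. Each lock or tone has one positive entry, at a clump $a$, and entries $-1$ on a set $B$.

A factor of $\varepsilon$ from the coupling between clumps carries a harmonic $e_l-e_{l'}$. A factor from the drive in (4) carries $\pm e_l$, and every $y$-independent term in $\dot y$ contains at least one such factor. At lowest order, a lock or tone can therefore be built in only one way. Each harmonic $e_a-e_b$ with $b\in B$ is used once, and for a tone the drive $\varepsilon\chi g_az_a$ is also used once.

The normal form coefficients are polynomials in the Fourier components of the perturbation. We may thus switch off all other components, treating $z_l$ and $z_l^*$ as independent. Provided no smaller product is resonant, the desired coefficient is the first secular term of the ordinary perturbation series.

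The remaining equations for clump $a$ are

$$\dot z_a=-iI_az_a,\qquad \dot I_a=\varepsilon\chi^*z_a\sum_{b\in B}g_bz_b^* .$$

Here $z_b^*$ may be taken unperturbed, since its perturbation would use $e_a-e_b$ a second time. With $\theta$ the unperturbed phases, put

$$z_a=\sqrt{\omega_a}\,e^{-i\theta_a+Y},\qquad x_b=i\varepsilon\chi^*\omega_b\sqrt{\omega_a\omega_b}\,e^{i(\theta_b-\theta_a)} .$$

Then $\ddot Y=-e^Y\sum x_b$ and $\dot I_a=-ie^Y\sum x_b$.

For $A\subseteq B$, let $Y_A$ and $E_A$ be the coefficients of $x_A=\prod_{b\in A}x_b$ in $Y$ and in $e^Y$. With $\Delta_A=\sum_{b\in A}(\omega_b-\omega_a)$, we have

$$E_\emptyset=1,\qquad Y_A=\Delta_A^{-2}\sum_{b\in A}E_{A\setminus b},\qquad E_A=\sum_{\text{partitions }\pi\text{ of }A}\ \prod_{A'\in\pi}Y_{A'} . \tag{12}$$

All these numbers are positive, so no cancellation can occur.

*Tones.* Start with equal frequencies on $B$. Resonance then gives $\omega_b>\omega_a$, so every $\Delta_A$ with $A\neq\emptyset$ is positive. This remains true after a small change of frequencies. The resonant part of the drive is $\varepsilon\chi\omega_a^{3/2}e^{-i\theta_a}E_Bx_B$. Hence

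$$U_c\ne0,\qquad U_j=\chi(i\chi^*)^6M_j,\quad M_j>0 .$$

The number $M_j$ is independent of $\chi$ and homogeneous of degree $3/2$ in the frequencies of tone $j$. We scale each tone so that $M_j=|u_j|$, with $u_j$ from Lemma 1. The small change of frequencies in Lemma 3 only changes the $u_j$ slightly, which Lemma 1 allows.

*Locks.* Here $\Delta_1+\Delta_2+\Delta_3=0$ and each $\Delta_i\ne0$. Equation (12) gives the same value for all three choices of $b$:

$$E_{B\setminus b}=\hat E=\frac{\Delta_1^2+\Delta_2^2+\Delta_3^2}{(\Delta_1\Delta_2\Delta_3)^2}.$$

The corresponding term in $\dot I_b$ is $\varepsilon\chi g_az_az_b^*$. Adding complex conjugates, we obtain the resonant contributions

$$\dot I_a=6\hat E\operatorname{Im}x_B,\qquad \dot I_b=2\hat E\,\frac{\omega_a}{\omega_b}\operatorname{Im}\Big(\frac{\chi}{\chi^*}x_B\Big).$$

As $C_1\to+\infty$, we have $\chi/\chi^*\to-1$ and $x_B/|x_B|\to e^{-i\psi_v}$. Therefore, at $\varepsilon=0$ and with $\mathsf D=\operatorname{diag}(\omega_l)$,

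$$|\chi|^{-3}\partial_\psi\Phi\ \longrightarrow\ -\mathsf D^{-1}\mathsf L^{T}\operatorname{diag}(P_v\cos\psi_v) \tag{13}$$

for certain constants $P_v>0$.

### D. Stability of the Clump Orbits

Write $u_j=|u_j|e^{-i\beta_j}$. Choose $\psi_v^0\in(-\pi/2,\pi/2)$ such that

$$\sum_{v\in V_j}s_v\psi^0_v=\beta_{j-1}-2\beta_j+\beta_{j+1}\pmod{2\pi}. \tag{14}$$

This is possible by dividing the right side, reduced to $[-\pi,\pi]$, equally among the 3600 locks.

Let $\mathsf Q=\frac12\mathsf L\mathsf D^{-1}\partial_\psi\Phi(\omega,\psi^0)$, evaluated at $g=\omega$ and $\varepsilon=0$. By (13), $-|\chi|^{-3}\mathsf Q$ tends to the product of the positive definite matrices $\frac12\mathsf L\mathsf D^{-2}\mathsf L^T$ and $\operatorname{diag}(P_v\cos\psi_v^0)$. Such a product has positive eigenvalues. We fix $C_1>0$ so large that all eigenvalues of $\mathsf Q$ have negative real part.

Let $\tilde\omega$ be any bounded vector with $\mathsf L\tilde\omega=0$, and omit the remainders in (9). The equations

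$$\varepsilon^{-1}\dot I=0,\qquad\dot\theta=\omega+\varepsilon^2\tilde\omega\qquad\text{at }\psi=\psi^0$$

have the nondegenerate solution $I=g=\omega$ at $\varepsilon=0$. They therefore determine smooth functions $I^0$ and $g$. Through first order in $\varepsilon$, these do not depend on $\mu$ or $\tilde\omega$. This fixes the clump populations.

Now restore the remainders, and put

$$X=(I-I^0)/\varepsilon,\qquad \vartheta=\psi-\psi^0+\tfrac12\mathsf L\mathsf D^{-1}X .$$

Up to errors $O(\varepsilon^2(|X|^2+|\vartheta|^2)+\varepsilon^8)$, Eq. (9) gives

$$\dot X=-2\varepsilon\mathsf DX+O(\varepsilon^2|X|+\varepsilon^2|\vartheta|),\qquad \dot\vartheta=\varepsilon^2\mathsf Q\vartheta+O(\varepsilon^2|X|+\varepsilon^3|\vartheta|).$$

Let $V=|X|^2+\vartheta^T\mathsf P\vartheta$, where $\mathsf P>0$ solves $\mathsf Q^T\mathsf P+\mathsf P\mathsf Q=-1$. The cross terms are controlled by $\varepsilon^2|X||\vartheta|\le\varepsilon^{3/2}|X|^2+\varepsilon^{5/2}|\vartheta|^2$. For small $V$ we obtain

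$$\dot V\le-c_1\varepsilon^2V+c_2\varepsilon^8\sqrt V,$$

with positive constants independent of $\varepsilon$. Hence $\mathcal T=\{V\le c_3\varepsilon^{12}\}$ is strictly trapping when $c_3$ is large. In $\mathcal T$,

$$I=I^0+O(\varepsilon^7),\qquad\psi=\psi^0+O(\varepsilon^6),\qquad\dot\theta=\omega+\varepsilon^2\tilde\omega+O(\varepsilon^7). \tag{15}$$

We also need the linearized dynamics. A linear system has a *dichotomy at rate $s$* if its solutions split into two subspaces that grow respectively faster and slower than $e^{st}$, with a uniform exponential margin and bounded projections. We use the roughness theorem [17]: a dichotomy persists, with the same dimensions, under any perturbation of the coefficient matrix that is uniformly small in operator norm. The allowed size depends only on the dichotomy constants, and not on the dimension.

In the coordinates $(X,\theta)$, the Jacobian on $\mathcal T$ differs by $O(\varepsilon^8)$ from the constant Jacobian of the truncated system at $(I^0,\psi^0)$. For that constant system, $(\delta X,\mathsf L\delta\theta)$ decays at a rate of order $\varepsilon^2$ or faster, with uniform constants. The derivative of $\delta\theta+\frac12\mathsf D^{-1}\delta X$ is $O(\varepsilon^2)$ times this decaying vector. So each solution converges at that rate to a constant solution, and the projection onto constant solutions is uniformly bounded.

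By roughness, the linearized clump system has dichotomies at rates $\pm s$ whenever $\varepsilon^6\le s\le\varepsilon^3$. No direction grows faster than $e^{st}$, and at most $n$ directions decay more slowly than $e^{-st}$.

### E. Internal Clump Stability

Linearize (4) about $z_l$ in the original variables, and put $v=\delta z/z_l$. Then

$$\dot v=-(i+\varepsilon)I_l(v+v^*)-\varepsilon Hv,\qquad H=\chi\sum_{l'} g_{l'}z_{l'}/z_l .$$

With $v=\sqrt\varepsilon\,p+iq$, and up to $O(\varepsilon^{3/2})(|p|+|q|)$,

$$\dot p=\sqrt\varepsilon\,(\operatorname{Im}H)q-\varepsilon(2\omega_l+\operatorname{Re}H)p,\qquad \dot q=-2\sqrt\varepsilon\,\omega_lp-\varepsilon(\operatorname{Re}H)q .$$

Up to $O(\varepsilon)$, the function $H$ is $\chi\omega_l$ plus nonresonant harmonics.

Let $h(\theta)$ have zero mean and satisfy $\dot h=\operatorname{Im}H-C_1\omega_l+O(\varepsilon)$. Replacing $p$ by $p-\sqrt\varepsilon\,hq$ removes the oscillating term of order $\sqrt\varepsilon$. At order $\varepsilon$ it creates only diagonal terms of zero mean. A diagonal change of variables $1+O(\varepsilon)$ removes all such terms. To the same accuracy as before,

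$$\dot p=\sqrt\varepsilon\,C_1\omega_lq-3\varepsilon\omega_lp,\qquad\dot q=-2\sqrt\varepsilon\,\omega_lp-\varepsilon\omega_lq .$$

Thus $2p^2+C_1q^2$ decays at rate at least $2\varepsilon\omega_l-O(\varepsilon^{3/2})$. Every clump is internally stable along every orbit in $\mathcal T$.

## V. Structure and Dimension of the Extensively Chaotic Attractors

### A. Universality

We now prove Theorem 1. Let $\Omega$ and $\nu$ be adjustable parameters, and let $\rho>0$ be a constant specified below. Choose $\tilde\omega$, orthogonal to all locks, with

$$T_c\cdot\tilde\omega=\Omega,\qquad T_j\cdot\tilde\omega=\Omega+\nu+j\varepsilon^3\rho\varpi .$$

This is possible by (R1), because the last expression has zero second difference in $j$.

Insert (15) in (10) and (11). After shifts of $\mu$ and $\Omega$, the test equation is an autonomous equation of the form (7), plus the force $\varepsilon^4\sum U_je^{-i\varphi_j}+O(\varepsilon^5)$. Take $b_0$ and $\ell_1$ from Lemma 2 at $\varepsilon=0$, and set

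$$B_0=\ell_1\chi(i\chi^*)^6,\qquad\rho=(b_0|B_0|^2)^{1/3}.$$

By Lemma 2 and the implicit function theorem, we can choose $(\mu,\Omega,\nu)$ so that

$$\sigma=\varepsilon^3\rho\gamma-i\nu,\qquad\operatorname{Im}c=0 .$$

Define $\varphi=\varphi_0-\beta_0$ and $\tau=\varphi_1-\beta_1-\varphi$. Equations (8), (14) and (15) give

$$\varphi_j=\varphi+\beta_j+j\tau+O(\varepsilon^6)\pmod{2\pi},\qquad\varphi'=\nu+O(\varepsilon^5).$$

Put $\hat w=\varepsilon(B_0/\rho)e^{-i\varphi}w$ and $s=\rho\varepsilon^5t$. Then

$$\frac{dw}{ds}=\gamma w-|w|^2w+\sum_ju_je^{-ij\tau}+e^{2i\varphi}R(\tau)+O(\varepsilon),\qquad\frac{d\tau}{ds}=\varpi+O(\varepsilon^2). \tag{16}$$

The error is uniform over $\mathcal T$, in $C^r$ on bounded sets of $w$. The trigonometric polynomial $R$ comes from $\ell_2$. Since $d\varphi/ds$ is of order $\varepsilon^{-3}$, a shift of $w$ by $O(\varepsilon^3)$ removes that term.

Thus (16) reduces to (5) as $\varepsilon\to0$, and Lemma 1 gives the required return map. One turn of $\tau$ takes a time asymptotic to $t_0=2\pi/(\rho\varpi\varepsilon^5)$. By Sec. IV D, the clump exponents per turn are at most $O(\varepsilon^6t_0)=O(\varepsilon)$. Internal stability was shown in Sec. IV E, and $K\to1$ as $\varepsilon\to0$. This proves Theorem 1. ∎

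### B. A Trapping Region for the Full System

Plykin [11] constructed a smooth embedding $f$ of a disc into itself with a uniformly hyperbolic attractor whose unstable direction is one-dimensional. Replacing $f$ by $f^2$ if necessary, we may assume that it preserves orientation.

Choose an open neighborhood $O$ of the attractor whose closure is mapped into $O$. Take it small enough to carry strictly invariant cone fields, with expansion and contraction by a factor of at least $e^{a}>1$ in an adapted metric. Apply Theorem 1 with $r=1$ and with $\eta$ so small that these properties, with $a/2$ in place of $a$, hold for every sequence of maps within $2\eta$ of $f$.

Put $\lambda=a/(4t_0)$. This is of order $\varepsilon^5$, so it lies between $\varepsilon^6$ and $\varepsilon^3$. From now on $\varepsilon$ is fixed. All the preceding estimates remain valid if sufficiently small time-dependent terms are added to (3) and (4).

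Let $\delta>0$ be small and put $\kappa=\delta/2$. For large $N$ and $m\le\kappa N$, divide the population into $m$ *free* oscillators and $n$ groups whose fractions are within $\delta$ of $g_l/G$. We use the following coordinates:

- the group means $Z=(Z_1,\dots,Z_n)$;
- the deviations $d_j=z_j-Z_l$ within each group, which sum to zero over the group;
- the coordinate $w_j$ of Theorem 1 for each free oscillator.

We measure vectors by the maximum over oscillators. An average has operator norm at most one in this norm, so none of the following bounds depends on $N$.

The means obey (3) up to $O(\delta+|d|^2)$. The free oscillators obey the test equation up to the same error. The mean field cancels from $\dot d_j$, so each deviation obeys the linear equation of Sec. IV E up to $O(|d|^2)$. The first derivatives of all these errors are $O(\delta+|d|)$. In particular, the total influence of the free oscillators on any other oscillator is $O(m/N)$.

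Consider the set

$$\tau=0,\qquad Z\in\operatorname{int}\mathcal T,\qquad|d_j|<\delta,\qquad w_j\in O .$$

During one turn, the linear equation for $d_j$ contracts by a factor smaller than $1/2$, since its decay rate is of order $\varepsilon$ and $t_0$ is of order $\varepsilon^{-5}$. The regions $\mathcal T$ and $O$ are strictly trapping. Hence, for small $\delta$ independent of $N$, the return map sends the closure of this set into the set itself.

Let $\mathcal U$ be the union of the forward orbits of the set, for $t>0$. It is open and forward invariant, and it is attracted to a compact invariant set $\mathcal A\subset\mathcal U$. On $\mathcal A$ all deviations vanish. At each passage through $\tau=0$, the snapshot consists of $n$ points together with $m$ points in a thin neighborhood of a copy of the Plykin attractor.

### C. Lyapunov Exponents

Along any orbit in $\mathcal U$, compare the linearized equations with the block diagonal system made up of the linearized clump system, the linear equations for the $d_j$, and the $m$ linearized test equations. Each block has dichotomies at rates $\pm\lambda$, with constants independent of $N$ and of the orbit.

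- Each test block has one direction above $\lambda$ and one below $-\lambda$, by the cone conditions.
- The deviation blocks lie below $-\lambda$, by Sec. IV E.
- The clump block has no direction above $\lambda$ and at most $n$ above $-\lambda$, by Sec. IV D.

The full linearization differs from this system by $O(\delta)$, except for the derivatives $\partial\dot w_j/\partial Z$. These are bounded independently of $N$. Use the norm

$$\max\big(R_0|\delta Z|,\ \max_j|\delta d_j|,\ \max_j|\delta w_j|\big).$$

The whole difference then has operator norm $O(R_0^{-1}+R_0\delta)$. We choose $R_0$ large and then $\delta$ small. The roughness theorem gives dichotomies at $\pm\lambda$ for the full system, with the same dimensions. This proves part 1 of Theorem 2.

### D. Extensivity

On $\mathcal A$, the uniform dichotomy at $\lambda$ gives a dominated splitting $E^{u}\oplus E^{cs}$ for the time-one map $\phi$. The bundle $E^u$ is uniformly expanded and has dimension $m$.

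We apply Theorem C of Crovisier, Yang and Zhang [18]. It states that, for an attracting set with such a splitting and for Lebesgue almost every nearby point, every limit $\mathfrak m$ of the time averages has entropy along the unstable leaves equal to

$$\int\ln\big|\det D\phi|_{E^u}\big|\,d\mathfrak m .$$

For a smooth map, this identity implies that the conditional measures of $\mathfrak m$ on the unstable leaves are absolutely continuous [19]. Every orbit in $\mathcal U$ approaches $\mathcal A$, so these conclusions hold for almost every orbit in $\mathcal U$.

The integral is at least $\lambda m$, and it is a lower bound for the Kolmogorov-Sinai entropy. The limit set of the orbit carries $\mathfrak m$. It therefore meets an $m$-dimensional leaf in a set of positive leaf volume, which gives $D_A\ge m$. It also lies in the subspace $d=0$, which gives $D_A\le2m+2n$.

Finally, a small change of $(K,C_1,C_2)$ changes the vector field and its derivative by a small amount in the maximum norm, uniformly in $N$. It also leaves the subspace $d=0$ invariant and attracting. The argument therefore holds on an open set of parameters that does not depend on $N$. Returning to the time unit of (1) only rescales $\lambda$. This completes the proof of Theorem 2. ∎

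## VI. Conclusions

We have established the following for identical Landau-Stuart oscillators with linear mean-field coupling.

1. Extensively chaotic attractors exist on an open set of parameters. Their dimension, entropy and number of positive Lyapunov exponents are all of order $N$. No orbit in the trapping region ever settles into regular motion.
2. The parameters do not determine the density of positive exponents. Attracting sets with every $m$ from $1$ to $\kappa N$ coexist.
3. Stable clumped states can impose on a test oscillator an arbitrarily good approximation of any orientation-preserving embedding of a disc.

Our parameters have $K$ near $1$ and $C_2\gg C_1\gg1$. The chaotic fraction $\kappa$ is small, and we have not estimated the constants. We do not prove that the particular state simulated in [3], with $C_1=-7.5$ and $C_2=9$, is an attractor. Nor do we prove the exact relation proposed there between $D_A$ and the snapshot dimension.

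## Appendix: Nonidentical Oscillators

It was argued in [3] that extensive chaos should survive a small spread of parameters. For our attractors this follows from the proof above.

Replace $(C_1,C_2)$ in the equation for oscillator $j$ by arbitrary values $(C_{1j},C_{2j})$ within $\Delta$ of them. The vector field and its derivative change by $O(\Delta)$ in the maximum norm, uniformly in $N$. If $\Delta$ is small compared with $\delta$, the trapping region of Sec. V B and the dichotomies of Sec. V C persist. The clumps become clouds of diameter $O(\Delta)$.

Thus the count of Lyapunov exponents, the entropy bound and the inequality $D_A\ge m$ all hold for a spread $\Delta$ independent of $N$. The upper bound on the dimension is replaced by $2N$.
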